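\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\p}{\mathbb P}\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}\newcommand{\CC}{\mathcal C}\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}\newcommand{\DD}{\mathbb D}
\newcommand{\ts}{\otimes}\newcommand{\bx}{\boxtimes}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cok}{coker}\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\D}{D}\DeclareMathOperator{\Cl}{Cl}
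\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The diagonal of linear sections of Grassmannians]{Resolutions of the diagonal for linear sections of Grassmannians of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth linear sections of Grassmannians of lines whose diagonal has a finite resolution by sums of box products of vector bundles. Whenever such a resolution exists, we construct one of the least possible length, namely the dimension.

Faenzi's self-dual resolution for the threefold $V_5$ is shown to be the first of an infinite series.
\end{abstract}

\maketitle

\section{Introduction}

The complex Fano threefolds with $b_2=1$ and $b_3=0$ are $\p^3$, $Q_3$, $V_5$ and $V_{22}$. Their Hodge numbers $h^{p,q}$ vanish for $p\ne q$, and this has a counterpart for sheaves. Given a smooth projective variety $X$, call \emph{box sum} a finite direct sum of sheaves $E\bx F$ on $X\times X$, with $E$ and $F$ vector bundles. A \emph{box resolution} is an exact sequence
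$$0\to\CC_\ell\to\cdots\to\CC_0\to\OO_\Delta\to0$$
in which every $\CC_k$ is a box sum. Necessarily $\ell\ge\dim X$, and we call the resolution \emph{short} if $\ell=\dim X$.

Short resolutions were found by Beilinson \cite{Be} for projective spaces, by Kapranov \cite{Ka} for quadrics and Grassmannians, and by Faenzi \cite{F1,F2} for $V_5$ and the general $V_{22}$. They also exist for toric varieties, see \cite{HHL,BE}. The resolution for $V_5$, which is Theorem 4.1 of \cite{F1}, is the self-dual complex
\begin{equation}\label{V5}
0\to\OO(-1,-1)\to U\bx\wedge^2Q^*\to Q^*\bx U\to\OO\to\OO_\Delta\to0 .
\end{equation}

Here we treat the whole family to which $V_5$ belongs. Let $V$ be a complex vector space of dimension $N\ge5$ and put $m=\lfloor N/2\rfloor$. Let $\G=\G(\C^2,V)$, with universal subbundle $U$ and quotient bundle $Q$. A space $B\subset\wedge^2V^*$ of alternating forms, of dimension $c\geq 0$, cuts out a linear section $X\subset\G$. We assume only that $X$ is smooth of dimension $n=2N-4-c\ge1$. The threefold $V_5$ is the case $(N,c)=(5,3)$.

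Our main result, Theorem \ref{main}, says that $X$ has a box resolution if and only if
\begin{equation}\label{list}
N\text{ is odd and }c\le4,\qquad N\text{ is even and }c\le2,\qquad\text{or}\quad(N,c)=(6,4),
\end{equation}
and that in all these cases $X$ has a short one. For $c=3$ and every odd $N$, Theorem \ref{selfdual} gives an explicit self-dual short resolution, which for $N=5$ has the form \eqref{V5}.

In section \ref{hodge} we show that \eqref{list} is necessary. The Hodge theory of these sections goes back to Donagi \cite{Do}. Section \ref{criterion} gives a general criterion for the existence of a short resolution, in terms of the singularity category of a graded algebra. It borrows the truncation by degrees from Orlov \cite{O2} and the use of bimodule resolutions from King \cite{Ki}. In sections \ref{covariants} and \ref{pfaffian} we check the criterion for a quotient of the noncommutative resolution of \v Spenko and Van den Bergh \cite{SV}. The theorems are proved in section \ref{resolution}, and section \ref{splitting} contains a splitting criterion.

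The derived categories of these varieties have been much studied. Full exceptional collections are due to Orlov \cite{O1} for $V_5$ and to Kuznetsov \cite{K1} for $c\le1$. Homological projective duality with the Pfaffian was proved by Kuznetsov \cite{K2} for $N\le7$ and by Rennemo and Segal \cite{RS} for odd $N$. For even $N$ there are partial results in \cite{ST,RS}. Section \ref{pfaffian} is a version of this correspondence for Clifford modules, and its idea comes from \cite{ADS,ST}.

For $c\le1$, and for odd $N$ with $c\le3$, the bare existence of a short resolution can also be extracted from those works by the methods of \cite{Ki,BF}. The same holds for the surface $(N,c)=(5,4)$, using \cite{KN}. In the remaining cases, the Pfaffian side contributes further objects, and a semiorthogonal decomposition does not by itself give a resolution of length $n$ by vector bundles. To our knowledge these cases, the resulting classification and the self-dual series are new. We make no claim about Grassmannians of higher-dimensional subspaces.

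The last entry of \eqref{list} is the Mukai fourfold of genus $8$, whose Pfaffian partner is a cubic surface. It is a hyperplane section of a fivefold which has no box resolution.

\section{Hodge numbers}\label{hodge}

\begin{lem}\label{bott}
Let $i\ge0$, $t\ge1$ and $i+t\le N$. Then $\chi(\Omega^i_\G(-t))=0$, except that it equals
\begin{enumerate}[i)]
\item $1$, if $(i,t)=(0,N)$;
\item $(-1)^{N+m}N$, if $N$ is odd and $(i,t)$ is $(m,m+1)$ or $(m+1,m)$;
\item $(-1)^{m-1}$, if $N$ is even and $(i,t)=(m-1,m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The irreducible summands of $\Omega^i_\G=\wedge^i(U\ts Q^*)$ are indexed by the pairs $N-2\ge a\ge a'\ge0$ with $a+a'=i$. Twist such a summand by $\OO(-t)$ and add $(N,\dots,1)$ to its weight. The result consists of
$$x=N-a'-t,\qquad y=N-1-a-t,$$
followed by $\{1,\dots,N\}\setminus\{N-a',N-1-a\}$ in decreasing order. By Bott's theorem there is cohomology only if these entries are distinct. This means that $y\le0$, and that either $x\le0$ or $x=N-1-a$.

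If $x\le0$, then $i+t\le N$ forces $(i,t)=(0,N)$. Otherwise $t=a-a'+1$ and $N-1+a'\le2a+1\le N$. So $(a,a')$ is $(m,0)$ or $(m,1)$ for odd $N$, and $(m-1,0)$ for even $N$. The cohomology lies in degree $N-2+a$, and its dimension is respectively $N$, $N$ and $1$.
\end{proof}

\begin{prop}\label{necessary}
If $h^{p,q}(X)=0$ for all $p\ne q$, then \eqref{list} holds.
\end{prop}

\begin{proof}
We have $c<N$, since otherwise $\omega_X=\OO(c-N)$ has sections. Put $\delta_p=\chi(\Omega^p_X)-\chi(\Omega^p_\G)$. By the hypothesis and the Lefschetz theorem, $\delta_p=0$ for $2p<n$. Let $s_j=\dim\Sym^jB$, which is zero for $j<0$. The conormal sequence and the Koszul complex give
$$\delta_p=\sum_{(j,l)\ne(0,0)}(-1)^{j+l}s_j\binom cl\,\chi\big(\Omega_\G^{p-j}(-j-l)\big).$$
For $p\le N-c$ every term is computed by Lemma \ref{bott}.

Suppose $c\ge5$, so that $2(N-c)<n$. For odd $N$ we find
$$-\delta_{N-c}=s_{N-c}-Ns_{m+1-c}+Ns_{m-c}.$$
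This is the coefficient of $z^{N-c}$ in $h(z)/(1-z)^{c-3}$, where
$$h(z)=(1-Nz^m+Nz^{m+1}-z^N)/(1-z)^3.$$
Now $h$ is a palindromic polynomial of degree $2m-2$ whose $j$-th coefficient is $\binom{j+2}2$ for $j<m$. Hence $-\delta_{N-c}>0$, a contradiction. For even $N$ we find $\delta_{N-c}=s_{N-c}-c\,s_{m+1-c}$, which is positive if $c>m$.

Finally let $N$ be even and $3\le c\le m$. Then $2(N-1-c)<n$ and $\delta_{N-1-c}=-s_{m-c}\ne0$. So for even $N$ we are left with $c\le2$ or $m<c\le4$, and the latter means $(N,c)=(6,4)$.
\end{proof}

\section{A criterion for short resolutions}\label{criterion}

In this section $X$ is any smooth projective variety of dimension $n\geq1$, with homogeneous coordinate ring $R_X$, and $T\neq0$ is a vector bundle on $X$. Let $\Lambda=\bigoplus_{t\ge0}\Lambda_t$ be a graded $R_X$-algebra, finite as a module, whose associated sheaf of algebras is $\mathcal End(T)$. We assume:
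\begin{equation}\label{gor}
\begin{gathered}
\Lambda_0\text{ has finite global dimension, and}\\
\Lambda\text{ has injective dimension at most }n+1\text{ on both sides.}
\end{gathered}
\end{equation}

Modules are finitely generated and graded, and are right modules unless stated otherwise. Morphisms have degree zero. We put $M^\vee=\bigoplus_t\Hom(M,\Lambda(t))$. Let $\D_{sg}(\Lambda)$ be the bounded derived category of modules modulo perfect complexes, and write $\sHom$ for its morphisms. We use two facts from Buchweitz \cite[Chapters 4--6]{Bu}.
\begin{enumerate}[(B1)]
\item Call $M$ \emph{Gorenstein projective} if $M=\cok(P_1\to P_0)$ for an acyclic complex $(P_j)_{j\in\mathbb Z}$ of projective modules. Then $P_\bullet^\vee$ is acyclic as well, and $\sHom(M,E[k])=\HH^k\Hom(P_\bullet,E)$ for every bounded complex $E$. Every $(n+1)$-st syzygy is Gorenstein projective.
\item For modules $L',L$, the map $\Ext^k(L',L)\to\sHom(L',L[k])$ is surjective for $k=n+1$ and bijective for $k>n+1$.
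\end{enumerate}

\begin{prop}\label{crit}
Let $M=\cok(P_1\to P_0)$ be as in {\rm(B1)}, possibly zero. Suppose that
\begin{enumerate}[i)]
\item $P_j$ is generated in degrees $\ge0$ for $j\ge0$, and in degrees $<0$ for $j<0$;
\item $M$ generates $\D_{sg}(\Lambda)$ as a thick subcategory, and $\sHom(M,M[k])=0$ for $k\ne0$;
\item $\Gamma=\sHom(M,M)$ has global dimension at most $n$.
\end{enumerate}
Then $X$ has a short box resolution.
\end{prop}

\begin{proof}
Consider the bigraded bimodule
$$D=\bigoplus_{s\ge1,\ t\ge0}\Lambda_{s+t},$$
where left multiplication raises $s$ and right multiplication raises $t$. It is finitely generated over the noetherian ring $\Lambda^{op}\ts\Lambda$. Sheafification followed by Morita equivalence is an exact functor from such bimodules to coherent sheaves on $X\times X$. It takes $\Lambda\ts\Lambda$ to $T^*\bx T$ and $D$ to $\OO_\Delta$.

The sheaf of a Gorenstein projective module is locally an arbitrarily high syzygy, hence locally free. So it suffices to find a resolution of $D$ of length $n$ whose terms are sums of tensor products of a left and a right Gorenstein projective module.

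If a bounded complex $E$ lives in degrees $\ge0$, then $\Hom(P_j,E)=0$ for $j<0$. Hence by (B1)
\begin{equation}\label{stable}
\Hom(M',E[k])=\sHom(M',E[k])\qquad\text{for all }k,
\end{equation}
first for $M'=M$, and then for all $M'$ in the thick subcategory generated by $M$. In particular $\RHom(M,M)=\Gamma$.

The module $M^\vee$ is a quotient of $P_{-1}^\vee$, so it lives in degrees $\ge1$. Evaluation therefore defines a map $M^\vee\ts_\Gamma M\to D$. The minimal projective bimodule resolution $\Gamma_\bullet$ of $\Gamma$ has length equal to the global dimension of $\Gamma$, see \cite{Ha}. Thus
$$A_\bullet=M^\vee\ts_\Gamma\Gamma_\bullet\ts_\Gamma M$$
lies in homological degrees $0,\dots,n$, and its terms are sums of products of a summand of $M^\vee$ with a summand of $M$.

Let $F_\bullet$ be the minimal projective bimodule resolution of the cone of $A_\bullet\to D$. Its terms are finitely generated and vanish in negative homological degrees. Using the chain map $F_\bullet\to A_\bullet[1]$, we obtain a resolution of $D$ with terms $F_k\oplus A_k$. It remains to show that $F_k=0$ for $k>n$.

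For a module $L'$ and a bimodule $E$, let $L'\odot E$ be the part of degree zero of $L'\ts^{\mathbf L}_\Lambda E$ with respect to the first grading. It is a complex of right modules. By minimality, the multiplicities of the indecomposable projectives in $F_k$ are the dimensions of the spaces
$$\Hom(L'\odot F_\bullet,L[k]),$$
where $L'$ is simple of degree $<0$ and $L$ is simple of degree $\ge0$. Fix such $L'$ and $L$.

Let $\Pi$ be the minimal projective resolution of $L'$, and let $\Pi^-$ be the subcomplex generated in negative degrees. The latter is bounded, because $\Lambda_0$ has finite global dimension. A projective $P$ generated in negative degrees has $P\odot D=P_{\ge0}$ and $P\odot M^\vee=\Hom(M,P)$. Both functors vanish on projectives generated in degrees $\ge0$. Hence
\begin{equation}\label{trunc}
L'\odot D=J:=(\Pi^-)_{\ge0},\qquad L'\odot A_\bullet=M':=\Hom(M,\Pi^-)\ts^{\mathbf L}_\Gamma M,
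\end{equation}
and $L'\odot F_\bullet$ is the cone of the evaluation $M'\to J$.

There is a triangle $J\to\Pi^-\to L'$. Since $\RHom(M,L')=0$ by i), we get $\RHom(M,J)=\RHom(M,\Pi^-)=\Hom(M,\Pi^-)$. So $\RHom(M,-)$ kills the cone of $M'\to J$. By \eqref{stable} and ii), this cone is zero in $\D_{sg}(\Lambda)$.

Moreover $\Pi^-$ is perfect and $\RHom(\Pi^-,L)=0$. Together with \eqref{stable}, this gives
\begin{equation}\label{ext}
\begin{aligned}
\Hom(J,L[k])&=\Ext^{k+1}(L',L),\\
\Hom(M',L[k])&=\sHom(J,L[k])=\sHom(L',L[k+1]).
\end{aligned}
\end{equation}
The map from the first group to the second is the one in (B2). It is surjective for $k=n$ and bijective for $k>n$. The long exact sequence of the cone now gives $\Hom(L'\odot F_\bullet,L[k])=0$ for $k>n$.
\end{proof}

\section{The algebra of covariants}\label{covariants}

We return to the linear section $X$. In this section and the next we assume \eqref{list}. Let $W=\C^2$, $G=\GL(W)$ and $Y_i=\Sym^iW$. For $d\equiv i\pmod 2$ put
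$$Y_{i,d}=Y_i\ts(\det W)^{(d-i)/2},\qquad U_{i,d}=\Sym^iU\ts\OO\big((i-d)/2\big).$$
We call $d$ the \emph{weight}. A representation is \emph{narrow} if, as an $\SL(W)$-module, it involves only the $Y_i$ with $i<m$.

Let $S=\Sym(V^*\ts W)$ be the ring of functions on $\Hom(W,V)$. Its $\SL(W)$-invariants form the Pl\"ucker ring $R_\G$, which is Gorenstein of dimension $2N-3$. A basis of $B$ gives $c$ quadrics in $S$. Their zero locus consists of a $G$-bundle over $X$, of dimension $2N-c$, and of the maps of rank at most one, of dimension $N+1\le2N-c$. So these quadrics form a regular sequence. Put $R=S/(B)$.

Let $Y$ be the sum of the $Y_{i,d}$ with $i<m$ and $d\in\{0,1\}$, and let $T$ be the corresponding sum of the $U_{i,d}$. On $G$-equivariant $S$-modules we have the exact functor
$$e(E)=\bigoplus_t\Hom_G\big(Y\ts(\det W)^t,E\big).$$
We consider the algebras
$$\Lambda_\G=e(Y\ts S)=\bigoplus_t\Hom_\G(T,T(t)),\qquad\Lambda=e(Y\ts R)=\Lambda_\G/(B).$$
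The algebra $\Lambda$ is finite over $R_X$, with sheaf $\mathcal End(T|_X)$. It vanishes in negative degrees, and $\Lambda_0$ is the path algebra of a quiver whose arrows all join odd $i$ to even $i$ in the same direction. The indecomposable projective $\Lambda$-modules are the $P_{i,d}=e(Y_{i,d}\ts R)$ with $i<m$. The module $P_{i,d}$ is generated in degree $\lfloor d/2\rfloor$ and has sheaf $U_{i,d}$. We write $L_{i,d}$ for its simple quotient.

That $\Lambda_\G$ has finite global dimension is due to \cite{SV}. We include a proof because we need the precise bound for both parities of $N$.

\begin{lem}\label{gldim}
The algebra $\Lambda_\G$ has global dimension at most $2N-3$, and $\Lambda$ satisfies \eqref{gor}.
\end{lem}

\begin{proof}
We omit twists by $\det W$. For $k\ge0$, take the Koszul complex of $V^*\ts\OO(-1)\to\OO$ on $\p^1\times\operatorname{Spec}S$, twist it by $\OO(k)$ and push it forward. We get a resolution of Buchsbaum--Rim type of the module $I_k=\bigoplus_j\Sym^jV^*\ts Y_{k+j}$. Its terms are
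\begin{align*}
&\wedge^jV^*\ts Y_{k-j}\ts S&&\text{in degree }j,&&0\le j\le k,\\
&\wedge^jV^*\ts Y_{j-k-2}\ts S&&\text{in degree }j-1,&&k+2\le j\le N.
\end{align*}
If $k\ge m$, then $e(I_k)=0$, and all terms except $Y_k\ts S$ involve only $Y_i$ with $i<k$. By induction every $e(Y_k\ts S)$ has finite projective dimension over $\Lambda_\G$. Applying $e$ to the Koszul resolution of $Y_i\ts\C$, we see that the same holds for each simple module $L_i$. So the global dimension $g$ is finite.

Choose $i,j<m$ with $\Ext^g(L_i,L_j)\ne0$, and let $\epsilon_j$ be the idempotent of $Y_j$. Then $\Ext^g(L_i,\epsilon_j\Lambda_\G)\ne0$. By Bott's theorem, $\Sym^kU$ has no intermediate cohomology in any twist on $\G$ when $k\le N-3$. So if $j+m-1\le N-3$, then $\Lambda_\G\epsilon_j$ is a maximal Cohen--Macaulay $R_\G$-module with dual $\epsilon_j\Lambda_\G$. Adjunction gives
$$\Ext^g_{\Lambda_\G}(L_i,\epsilon_j\Lambda_\G)=\Ext^g_{R_\G}(L_i\epsilon_j,R_\G),$$
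whence $g\le2N-3$.

Otherwise $N=2m$ and $j=m-1$. Then $L_j=e(I_{m-1})$, and the resolution above shows that $L_j$ has projective dimension at most $N-1$. The same holds for the left module $L_j^*$, because the self-duality of the $Y_i$ gives $\Lambda_\G\simeq\Lambda_\G^{op}$. As $\Ext^g(L_i,L_j)$ is dual to $\Tor_g(L_i,L_j^*)$, we get $g\le N-1$.

Finally, a basis of $B$ is a central regular sequence in $\Lambda_\G$. By Rees' lemma, $\Ext^k_\Lambda(L,\Lambda)\simeq\Ext^{k+c}_{\Lambda_\G}(L,\Lambda_\G)$ for any left or right $\Lambda$-module $L$. This vanishes for $k>2N-3-c=n+1$.
\end{proof}

Write $\D^b_G(R)$ for the bounded derived category of finitely generated equivariant $R$-modules, and $\D_{sg,G}(R)$ for its quotient by perfect complexes. Let $\mathcal N\subset\D^b_G(R)$ consist of the objects whose minimal free resolution $F$ has $F\ts_R\C$ narrow.

\begin{lem}\label{embed}
The functor $e$ is an equivalence from $\mathcal N$ to the bounded derived category of $\Lambda$-modules. Its inverse induces a fully faithful functor $\D_{sg}(\Lambda)\to\D_{sg,G}(R)$.
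\end{lem}

\begin{proof}
The functor $e$ identifies free $R$-modules on narrow representations with projective $\Lambda$-modules, with inverse $-\ts_\Lambda(Y\ts R)$. It therefore identifies the homotopy categories of complexes of such modules that are bounded on the right. Being exact, $e$ preserves boundedness of homology. So does its inverse, by Lemma \ref{gldim}, since the Koszul complex of $B$ gives
$$L\ts^{\mathbf L}_\Lambda(Y\ts R)\simeq L\ts^{\mathbf L}_{\Lambda_\G}(Y\ts S).$$
A morphism from a perfect complex to an object of $\mathcal N$ factors through a stupid truncation of the minimal resolution. This truncation is perfect and lies in $\mathcal N$. So the functor between the Verdier quotients is fully faithful.
\end{proof}

\section{The Pfaffian locus}\label{pfaffian}

Let $\hat Z\subset B\setminus0$ be the locus of forms of rank less than $2m$, and let $Z=\hat Z/\C^*$. Write $K_b\subset V$ for the kernel of a form $b$.

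\begin{lem}\label{smoothZ}
Every $b\in\hat Z$ has rank $2m-2$, and the restriction $B\to\wedge^2K_b^*$ is surjective. The locus $Z$ is empty if $N$ is odd and $c\le3$, or if $N$ is even and $c\le1$. It is a smooth cubic surface if $(N,c)=(6,4)$, and it is finite in the other cases.
\end{lem}

\begin{proof}
If $U_x\subset K_b$ for some $x\in X$, then the hyperplane $b$ is tangent to $\G$ at $x$, and $X$ is singular there. So $B/\C b$, which has dimension at most $3$, has no common zero on $\G(\C^2,K_b)$. This forces $\dim K_b\le3$. Then $\G(\C^2,K_b)$ is the whole projective space of $\wedge^2K_b$, and surjectivity follows.

Choose a complement $H$ of $K_b$. Near $b$, the universal form gives an orthogonal splitting $V\ts\OO_B=(H\ts\OO_B)\oplus\mathcal K$, and projection along $H$ trivializes $\mathcal K$. The form on $\mathcal K$ defines a map $\psi$ from a neighbourhood of $b$ to $\wedge^2K_b^*$, with zero locus $\hat Z$. The differential of $\psi$ at $b$ is the restriction map, so $\psi$ is smooth near $b$. Hence $\hat Z$ is smooth of codimension $3$ for odd $N$, and is the smooth hypersurface defined by the Pfaffian for even $N$.
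\end{proof}

In each case $Z$ has a tilting bundle $\mathcal T$ whose endomorphism algebra has global dimension at most $n$. If $Z$ is finite or empty, take $\OO_Z$. A cubic surface is a plane blown up in six points. With the usual notation it has the full strong exceptional collection
$$\big(\OO;\ \OO(E_1),\dots,\OO(E_6);\ \OO(h);\ \OO(2h)\big),$$
see \cite{Ki}. There are four blocks, so the global dimension is at most $3$, while $n=4$.

\begin{prop}\label{tilting}
There is a $\Lambda$-module $M$ satisfying the hypotheses of Proposition \ref{crit}, with $\Gamma\simeq\End(\mathcal T)^{op}$. If $Z$ is empty, then $M=0$ and $\Lambda$ has finite global dimension.
\end{prop}

\begin{proof}
\emph{Step 1: Koszul duality.} The Koszul dual of the complete intersection of quadrics $R$ is the Clifford algebra $\Cl$ of $V\ts W^*$ over the ring $\C[B]$ of functions on $B$. By \cite{Bu2}, the functor $\Phi=\RHom_R(-,\C)$ is an anti-equivalence between the bounded derived categories of finitely generated graded modules over $R$ and over $\Cl$. For a minimal free complex $F$, the total cohomology of $\Phi(F)$ is $(F\ts_R\C)^*$, and generators of $F_k$ of weight $d$ contribute in cohomological degree $k-d$. The functor and its inverse are given by canonical Koszul complexes, so all this holds $G$-equivariantly.

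Perfect complexes correspond to complexes with finite-dimensional cohomology. With Lemma \ref{embed}, we obtain a fully faithful contravariant functor
$$\Phi\colon\D_{sg}(\Lambda)\to\D^b(\mathcal M).$$
Here $\mathcal M$ is the category of equivariant coherent $\Cl$-modules on $B\setminus0$, where $G$ acts on $B$ by scaling through the determinant. Objects in the image have narrow cohomology sheaves.

\emph{Step 2: the spinor bundle.} Let $H$ be a symplectic space of dimension $2\rho$. Then $\Cl(H\ts W^*)$ is the endomorphism algebra of a spinor space, and the action of $\SL(W)$ on $H\ts W^*$ lifts uniquely to the spin group. The torus weights on the spinor space are the half-sums of $2\rho$ signs. So the largest $Y_i$ occurring in it is $Y_\rho$, with multiplicity one.

An equivariant module over $\Cl(H\ts W^*)$ is the tensor product of the spinor space and a representation of $\SL(W)$. Hence a nonzero narrow module exists only if $\rho<m$. For $\rho=m-1$, narrowness means that the second factor is a trivial representation.

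On $\hat Z$ let $\overline{\Cl}$ be the quotient of $\Cl$ with fibres $\Cl(V/K_b\ts W^*)$. Let $\SL(W)$ act on it by right multiplication through the spin group, and put
$$\cS=(\overline{\Cl}\ts Y_{m-1})^{\SL(W)}.$$
By multiplicity one, the fibres of $\cS$ are the spinor spaces, so $\overline{\Cl}=\mathcal End(\cS)$. The natural action of $G$ on $\overline{\Cl}\ts Y_{m-1}$ preserves $\cS$, and restricts there to the spin action of $\SL(W)$. Thus $\cS$ is a narrow object of $\mathcal M$.

Looking at fibres, we see that every narrow object of $\mathcal M$ is supported on $\hat Z$. The kernel of $\Cl\to\overline{\Cl}$ acts nilpotently on such an object. So it has a finite filtration with quotients $\mathcal F\ts\cS$, where $\SL(W)$ acts trivially on $\mathcal F$. In other words, $\mathcal F$ comes from a coherent sheaf on $Z$. Therefore the image of $\Phi$ lies in the thick subcategory generated by $\mathcal T\ts\cS$.

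\emph{Step 3: extensions.} We claim that
\begin{equation}\label{local}
\mathbf R\mathcal Hom_{\Cl}(\cS,\cS)^{\SL(W)}=\OO_{\hat Z}.
\end{equation}
This is local near a point $b\in\hat Z$. Write $K=K_b$ and use the splitting from Lemma \ref{smoothZ}. Then $\Cl$ is the graded tensor product of $\Cl(H\ts W^*)$ and $\Cl(\mathcal K\ts W^*)$. Multiplying the generators of the second factor by the spin lift of $-1\in\SL(W)$ in the first turns this into an ordinary tensor product. So $\Cl$ is equivariantly Morita equivalent to $\Cl(\mathcal K\ts W^*)$, and $\cS$ corresponds to $\OO_{\hat Z}$.

Let $\mathcal U$ be the enveloping algebra of the Lie superalgebra with odd part $K\ts W^*$, central even part $\wedge^2K$ and the natural bracket. The algebra $\Cl(\mathcal K\ts W^*)$ and its module $\OO_{\hat Z}$ are obtained from $\mathcal U$ and $\C$ by base change along the flat map $\psi$. It thus suffices to show that $\Ext^\bullet_{\mathcal U}(\C,\C)^{\SL(W)}=\C$.

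The Chevalley--Eilenberg complex computing these groups is the Koszul complex of the $2\times2$ minors in $\Sym(K^*\ts W)$. As $\dim K\le3$, the minors freely generate the ring of $\SL(W)$-invariants. So the invariant part of the complex has cohomology $\C$, which proves \eqref{local}.

Taking cohomology on $\hat Z$ and then $\C^*$-invariants, we get
$$\Ext^\bullet_{\mathcal M}(\mathcal T\ts\cS,\mathcal T\ts\cS)=\Ext^\bullet_Z(\mathcal T,\mathcal T)=\End(\mathcal T).$$

\emph{Step 4: the module $M$.} If $Z$ is empty, Step 2 gives $\D_{sg}(\Lambda)=0$ and we are done. Otherwise, the sections of $\mathcal T\ts\cS$ of nonnegative degree form a finitely generated narrow $\Cl$-module. By Step 1 it comes from a minimal complex $F\in\mathcal N$ with $F_k$ generated in weight $k$. By Steps 2 and 3, the object $e(F)$ satisfies conditions ii) and iii) of Proposition \ref{crit} in $\D_{sg}(\Lambda)$. So do all its shifts and twists.

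Take $a\gg0$ and put $P_j=e(F_{2a+j})(a)$ for $j\ge-1$. Then $P_j$ is generated in degree $\lfloor j/2\rfloor$. Since $e(F)$ has bounded homology, $P_{\ge-1}$ resolves a module $M_{-1}$, which is Gorenstein projective by (B1). Its dual is contained in $P_{-1}^\vee$, so it has a projective resolution generated in degrees $\ge1$. Dualizing that resolution extends $P_{\ge-1}$ to an acyclic complex satisfying condition i). The module $M=\cok(P_1\to P_0)$ is isomorphic to $e(F)(a)[-2a]$ in $\D_{sg}(\Lambda)$, so it satisfies all three conditions.
\end{proof}

\section{Resolution of the diagonal}\label{resolution}

\begin{thm}\label{main}
Let $X$ be a smooth linear section of $\G(\C^2,\C^N)$, $N\ge5$, of codimension $c$ and dimension $n\ge1$. The following are equivalent:
\begin{enumerate}[i)]
\item $X$ has a box resolution of length $n$;
\item $X$ has a box resolution;
\item $h^{p,q}(X)=0$ for all $p\ne q$;
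\item $N$ is odd and $c\le4$, or $N$ is even and $c\le2$, or $(N,c)=(6,4)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly i) implies ii). Under ii), $\operatorname{ch}(\OO_\Delta)$ is a sum of exterior products of algebraic classes. The transform with kernel $\OO_\Delta$ is the identity on $\HH^*(X,\mathbb Q)$, so this space is spanned by algebraic classes, which gives iii). Proposition \ref{necessary} shows that iii) implies iv). Finally, iv) implies i) by Lemma \ref{gldim} and Propositions \ref{tilting} and \ref{crit}.
\end{proof}

To make the resolution explicit in codimension $3$ we need more information on $\Lambda$. As usual, a bundle is called \emph{aCM} if none of its twists has intermediate cohomology.

\begin{lem}\label{koszul}
Let $N$ be odd and $c\le3$. Then $T^*\ts T$ is aCM on $X$, we have $\Lambda=\bigoplus_t\Hom_X(T,T(t))$, and the derived dual of a $\Lambda$-module over $\Lambda$ agrees with its derived dual over $R_X$.

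If $c=3$, the minimal resolution of $L_{i,d}$ has length $n+1$, and its $k$-th term is a sum of modules $P_{j,d+k}$. Likewise, that of the left module $L_{i,d}^*$ has length $n+1$, and its $k$-th term is a sum of modules $P_{j,d-k}^\vee$.
\end{lem}

\begin{proof}
Here $2m-2=N-3$, so $\Lambda_\G$ is maximal Cohen--Macaulay over $R_\G$, as in Lemma \ref{gldim}. Hence $\Lambda$ is maximal Cohen--Macaulay over $R_X$, which gives the first two assertions. The trace form identifies the bimodule $\Lambda$ with its $R_X$-dual, and adjunction gives the third.

Let $c=3$. Then $\omega_X=\OO(3-N)$ and $n+1=2(N-3)$. So the derived dual of $L_{i,d}$ is $L^*_{i,d+n+1}[-n-1]$. The minimal resolution of $L_{i,d}$ is finite by Proposition \ref{tilting}. It therefore has length $n+1$, it ends with $P_{i,d+n+1}$, and its dual is the minimal resolution of a simple left module.

There are no nonzero radical maps between projectives of the same weight, so the least weight increases at each step of a minimal resolution. Thus the weights in the $k$-th term are at least $d+k$. The same argument for the dual complex shows that they are at most $d+k$.
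\end{proof}

From now on the index $i$ or $j$ in $U_{i,d}$, $U_{j,d}$ runs over the integers in $[0,m)$ congruent to $d$ modulo $2$. Define the left mutations
$$\mathsf L_d(E)=\ker\Big(\bigoplus_j\Hom(U_{j,d}^*,E)\ts U_{j,d}^*\to E\Big),$$
and put $\Psi_{i,d}=\mathsf L_0\mathsf L_1\cdots\mathsf L_{d-1}(U_{i,d}^*)$, with $\Psi_{i,0}=U_{i,0}^*$. Let $\tau$ exchange the two factors of $X\times X$.

\begin{thm}\label{selfdual}
Let $N=2m+1$ and $c=3$, so that $n=4m-5$. Then $X$ has a short box resolution $\CC$ with
$$\CC_d=\bigoplus_i\Psi_{i,d}\bx U_{i,d},\qquad\CC_{n-d}=\bigoplus_iU_{i,d}^*(1-m)\bx\Psi_{i,d}^*(1-m)$$
for $0\le d\le2m-3$. There is an isomorphism of complexes
$$\CC^*[n]\simeq\tau^*\CC\ts\OO(m-1,m-1).$$
\end{thm}

\begin{proof}
Put $r=2m-2$, so that $n=2r-1$ and $\omega_X=\OO(-r)$. The resolution of $L_{i,d}^*$ from Lemma \ref{koszul} sheafifies to an exact complex
\begin{equation}\label{theta}
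0\to\Theta_{2r}\to\cdots\to\Theta_1\to\Theta_0=U_{i,d}^*\to0,
\end{equation}
where $\Theta_k$ is a sum of bundles $U_{j,d-k}^*$. The resolution is minimal and linear, and $\Lambda$ contains all morphisms between these bundles. So each $\Theta_k$ maps onto its image by the evaluation map. Hence, for $0\le d\le n$, the sheaf $\Psi_{i,d}$ is the image of $\Theta_{d+1}\to\Theta_d$, and it is a vector bundle.

\emph{A linear resolution.} Let $F_\bullet$ be the minimal resolution of the bimodule $D$, as in Proposition \ref{crit} with $M=0$. By \eqref{ext} and Lemma \ref{koszul}, its summands $P_{j,d'}^\vee\ts P_{i,d}$, with $d'<0\le d$, occur only in homological degree $d-d'-1$. So $F_\bullet$ is the total complex of a double complex indexed by $(d',d)$.

The column of index $d$ is the sum over $i$ of the complexes $(D\ts^{\mathbf L}_\Lambda L_{i,d}^*)_0\ts P_{i,d}$. As in \eqref{trunc}, with left and right exchanged, the first factor is the part in degrees $\ge1$ of the terms $0,\dots,d$ of the resolution of $L_{i,d}^*$. Its only homology is the $(d+1)$-st syzygy of $L_{i,d}^*$, in homological degree $d$. Taking the homology of the columns and sheafifying, we get a resolution $\CC'$ of $\OO_\Delta$ with
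$$\CC'_d=\bigoplus_i\Psi_{i,d}\bx U_{i,d},\qquad0\le d\le n.$$

\emph{The second half.} Let $\cA^+$ and $\cA^-$ be the triangulated subcategories of $\D^b(X)$ generated by the $U_{i,d}$ with $0\le d<r$ and with $r\le d<2r$ respectively. Thus $\cA^-=\cA^+(1-m)$.

We have $\Ext^\bullet(U_{i,d},U_{j,d'})=0$ for $d<d'<d+2r$. Indeed, $\Hom$ vanishes because $d<d'$, the intermediate groups vanish by Lemma \ref{koszul}, and $\Ext^n$ is dual to $\Hom(U_{j,d'},U_{i,d+2r})=0$. Let $\tilde\cA^\pm\subset\D^b(X\times X)$ be generated by the box products with second factor in $\cA^\pm$. The K\"unneth formula gives $\Hom(\tilde\cA^+,\tilde\cA^-)=0$.

Let $\CC^+\subset\CC'$ be the subcomplex in degrees $d<r$, and let $\CC^-$ be the quotient. We have a triangle
$$\CC^+\xrightarrow{f}\OO_\Delta\to\CC^-,\qquad\CC^\pm\in\tilde\cA^\pm.$$
The duality $\DD(E)=\tau^*E^*(1-m,1-m)[n]$ fixes $\OO_\Delta$. For $d<r$, the terms $\Theta_0,\dots,\Theta_d$ of \eqref{theta} show that $\Psi_{i,d}^*(1-m)\in\cA^-$. For $d\ge r$, the terms $\Theta_{d+1},\dots,\Theta_{2r}$ show that $\Psi_{i,d}^*(1-m)\in\cA^+$. Hence $\DD\CC^\pm\in\tilde\cA^\mp$.

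By semiorthogonality, our triangle is isomorphic to its dual. It can therefore be written
$$\CC^+\xrightarrow{f}\OO_\Delta\xrightarrow{\DD f}\DD\CC^+\xrightarrow{\delta}\CC^+[1].$$
The complex $\DD\CC^+$ lies in homological degrees $r,\dots,n$. Its only homology is in degree $r$, and $\delta$ identifies this with the kernel of $\CC^+_{r-1}\to\CC^+_{r-2}$. Splicing $\DD\CC^+$ and $\CC^+$ along this isomorphism gives the resolution $\CC$.

Since $\Hom(\CC^+[1],\DD\CC^+)=0$, the map $\delta$ is the only one completing $f$ and $\DD f$ to a distinguished triangle. Thus $\DD\delta=\pm\delta$. So the middle differential of $\CC$ is self-dual up to sign, and $\DD\CC\simeq\CC$ as complexes.
\end{proof}

\begin{rmk}
For $V_5$ we have $m=2$, $\Psi_{0,0}=\OO$ and $\Psi_{1,1}=\ker(V^*\ts\OO\to U^*)=Q^*$. Since $U^*(-1)\simeq U$ and $Q(-1)\simeq\wedge^2Q^*$, we recover \eqref{V5} together with its duality.
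\end{rmk}

\section{Splitting criterion}\label{splitting}

The same algebra extends the characterization of the bundles $\OO$ and $U$ on $V_5$ given in \cite[Proposition 5.6]{F1}.

\begin{prop}
Let $N=2m+1$ and $c\le3$. A vector bundle $E$ on $X$ is a direct sum of twists of $\OO,U,\dots,\Sym^{m-1}U$ if and only if $E\ts\Sym^iU$ is aCM for all $0\le i<m$.
\end{prop}

\begin{proof}
The condition says that $T^*\ts E$ is aCM, so it is necessary by Lemma \ref{koszul}. If it holds, the $\Lambda$-module $L=\bigoplus_t\Hom(T,E(t))$ is maximal Cohen--Macaulay over $R_X$. By the same lemma, $\Ext^k(L,\Lambda(t))=0$ for all $k>0$ and all $t$. As $L$ has finite projective dimension by Proposition \ref{tilting}, it is projective. So its sheaf $E$ is a sum of bundles $U_{i,d}$.
\end{proof}

\end{document}
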